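\documentclass[aps,nofootinbib,floatfix,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\xb}{\bar{x}}

\begin{document}

\title{Vector meson structure in light-front holographic QCD with an exact angular condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct light-front holographic wave functions for vector mesons with massive quarks whose one-body current satisfies the spin-one angular condition exactly at all $Q^2$. We find all solutions whose density is the soft-wall Gaussian times a quadratic polynomial. The commonly used helicity-independent Gaussian is not among them, for any longitudinal mode. When the current conserves helicity, the solutions require $M^2\ge2\kappa^2$, which is the holographic $\rho$ mass. Under simple further conditions, covariance fixes the longitudinal mode, giving either a power law or the Brodsky--de T\'eramond mass factor with $m=M/2$. Charge, magnetic, and quadrupole form factors are obtained for $\rho$, $J/\psi$, and $K^*$ without an extraction prescription, and the static properties of $\rho$ and $J/\psi$ are compared with lattice QCD.
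\end{abstract}
\maketitle

\section{Introduction}

Light-front holography relates the fifth coordinate of anti--de Sitter (AdS) space to the transverse separation of the constituents of a hadron \cite{BdT,Review}. With a quadratic dilaton \cite{Karch}, it gives linear Regge trajectories and Gaussian light-front wave functions (LFWFs). The mapping holds for massless quarks and does not say how the longitudinal mode depends on their masses.

Brodsky and de T\'eramond proposed to put the full invariant mass of the quark pair in the Gaussian \cite{IMA,Vega}. Swarnkar and Chakrabarti \cite{SC} used this ansatz to compute wave functions, distribution amplitudes, and form factors for $\pi$, $\rho$, $K$, and $J/\psi$. Other work replaces the ansatz by a longitudinal Schr\"odinger equation, with the 't~Hooft potential \cite{CH}, an oscillator \cite{GT}, or a solvable potential with power-law modes \cite{LMZV,LV,dTB}. Recent applications include the pion \cite{FS25} and the three form factors of the $\rho$ \cite{GMK}, the latter with the spin-improved wave function of Ref.~\cite{FS12}.

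For vector mesons, these calculations face a problem that does not arise for the pion. The overlap of LFWFs gives four helicity amplitudes, but Lorentz invariance allows only three form factors. The amplitudes must therefore obey one relation, called the angular condition \cite{GK,BH}. Quark model wave functions violate it, and the form factors then depend on a prescription for discarding one combination of amplitudes \cite{Cardarelli}. This remains so in the recent study \cite{Puhan}, for both the Melosh and the spin-improved structures. The known remedies add zero modes to the current \cite{dMF,BCJ,Jaus} or project out its noncovariant part \cite{MS}. Five-dimensional models of a bulk vector field \cite{GR} are covariant by construction, but do not contain a wave function for massive quarks.

In this work we keep the one-body current and solve the angular condition for the wave function. For the soft-wall Gaussian, the condition at all $Q^2$ reduces to two local equations in the momentum fraction, which can be solved in closed form. To our knowledge, these are the first holographic quark--antiquark wave functions that satisfy it exactly. The equations give a covariant completion of the $\rho$ and $J/\psi$ wave functions of Ref.~\cite{SC}. They also produce both the invariant mass factor of Ref.~\cite{IMA} and the power law of Refs.~\cite{LMZV,LV,dTB}, with exponents determined by the meson mass.

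The model and the angular condition are set up in Sec.~\ref{sec_model}, and the condition is solved in Sec.~\ref{sec_solution}. Explicit wave functions and distribution amplitudes follow in Sec.~\ref{sec_wf}, and form factors and charge radii in Sec.~\ref{sec_ff}. We compare with lattice results in Sec.~\ref{sec_lattice} and conclude in Sec.~\ref{sec_conclusions}.

\section{Vector meson in AdS/QCD}\label{sec_model}

\subsection{Massive quark model}

Let the quark and antiquark have masses $m_1$ and $m_2$, momentum fractions $x$ and $\xb=1-x$, and transverse separation $\mathbf b$. In the variable $\zeta=\sqrt{x\xb}\,|\mathbf b|$, the soft-wall potential is $\kappa^4\zeta^2+2\kappa^2(J-1)$. The spectrum for massless quarks is \cite{Review}
\begin{equation}\label{spec}
M^2=4\kappa^2\left(n+\frac{J+L}{2}\right),
\end{equation}
so the lightest vector meson has $M^2=2\kappa^2$. The ground-state LFWF is
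\begin{equation}\label{ground}
\Psi(x,\mathbf b)=\frac{\kappa}{\sqrt\pi}\,X(x)\,e^{-\kappa^2\zeta^2/2},\qquad \int_0^1\frac{dx}{x\xb}\,X^2=1 .
\end{equation}
The longitudinal mode is $X=\sqrt{x\xb}$ for massless quarks. Reference~\cite{SC} uses
\begin{equation}\label{ima}
X\propto\sqrt{x\xb}\;e^{-\mu_{12}^2/2\kappa^2},\qquad \mu_{12}^2=\frac{m_1^2}{x}+\frac{m_2^2}{\xb},
\end{equation}
with no dependence on the meson helicity.

We will use the variables
\begin{equation}
\theta=\ln\frac{\xb}{x},\qquad \mathbf u=\kappa\sqrt{x\xb}\,\mathbf b,\qquad
s=\frac{Q^2}{4\kappa^2},\qquad t=s\,e^{\theta},\qquad
\lambda=\frac{2\kappa^2}{M^2},\qquad \eta=\frac{Q^2}{4M^2}=\frac{\lambda s}{2},
\end{equation}
where $M$ is the mass of the vector meson. Then $|d\theta|=dx/(x\xb)$. A prime on a function denotes $d/d\theta$, so that $x'=-x\xb$. Integrals over $\theta$ run over the real line unless limits are shown.

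\subsection{Angular condition}

The current of a spin-one particle is \cite{BH}
\begin{equation}\label{current}
\langle p',\epsilon'|J^\mu|p,\epsilon\rangle=
\left[-G_1\,\epsilon'^*\!\cdot\epsilon+G_3\,\frac{(\epsilon\cdot q)(\epsilon'^*\!\cdot q)}{2M^2}\right](p+p')^\mu
-G_2\left[\epsilon^\mu(\epsilon'^*\!\cdot q)-\epsilon'^{*\mu}(\epsilon\cdot q)\right],
\end{equation}
with $q=p'-p$ and $Q^2=-q^2$. The charge, magnetic, and quadrupole form factors are
\begin{equation}\label{sachs}
G_C=G_1+\tfrac23\eta\,G_Q,\qquad G_M=G_2,\qquad G_Q=G_1-G_2+(1+\eta)G_3 .
\end{equation}

We take $q^+=0$ and $\mathbf q_\perp$ along the $x$ axis. The polarizations $a=x,y$ are the linear combinations of light-front helicity $\pm1$, and $a=z$ is helicity zero. With $n$ the null vector defined by $n\cdot p=p^+$, they are $\epsilon_i=e_i+(p^i/p^+)n$ and $\epsilon_z=p/M-(M/p^+)n$. Inserting them in Eq.~\eqref{current}, the amplitudes $I_{ab}=\langle p',a|J^+|p,b\rangle/2p^+$ become
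\begin{align}
I_{yy}&=G_1, & I_{zx}&=-I_{xz}=\sqrt\eta\,(2G_1-G_2+2\eta G_3),\nonumber\\
I_{xx}&=G_1+2\eta G_3, & I_{zz}&=(1-2\eta)G_1+2\eta G_2-2\eta^2G_3 ,\label{amps}
\end{align}
and the others vanish. Eliminating the form factors gives the angular condition
\begin{equation}\label{angular}
\Delta\equiv(1+\eta)I_{yy}+\eta I_{xx}-2\sqrt\eta\,I_{zx}-I_{zz}=0 .
\end{equation}
Conversely, if $\Delta=0$, all the amplitudes come from the covariant current \eqref{current} with
\begin{equation}\label{invert}
G_1=I_{yy},\qquad G_2=I_{xx}+I_{yy}-\frac{I_{zx}}{\sqrt\eta},\qquad G_3=\frac{I_{xx}-I_{yy}}{2\eta}.
\end{equation}

Each flavor current is a four-vector, so we require Eq.~\eqref{angular} for the quark and the antiquark separately. A helicity-independent wave function has $I_{ab}=F\delta_{ab}$ and $\Delta=2\eta F$. At $Q^2=2M^2$ this violation is as large as the form factor itself.

We say that the current \emph{conserves helicity} if $I_{zx}=0$ and $I_{xx}=I_{yy}$. This is equivalent to $G_2=2G_1$ and $G_3=0$, which are the relations found for the Yang--Mills field in AdS \cite{GR}.

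\subsection{Density matrix}

For polarization $a$, we write the LFWF as
\begin{equation}
\Psi^a=\frac{\kappa}{\sqrt\pi}\,e^{-u^2/2}\,\Phi^a(\theta,\mathbf u),
\end{equation}
where $\Phi^a$ is a vector in the four-dimensional space of quark and antiquark helicities. The Drell--Yan--West overlap \cite{DYW} for the quark has the phase $e^{i\xb\mathbf q\cdot\mathbf b}$ and preserves these helicities. It reads
\begin{equation}\label{overlap}
I_{ab}=\int d\theta\int\frac{d^2u}{\pi}\,e^{-u^2}e^{2i\sqrt t\,u_x}\,P_{ab},\qquad P_{ab}=\Phi^{a\dagger}\Phi^b .
\end{equation}
For the antiquark, the phase is changed by $\theta\to-\theta$ and $\mathbf u\to-\mathbf u$.

We consider all wave functions for which $P$ is a polynomial of degree at most two in $\mathbf u$. This class contains every superposition of the soft-wall modes with $n=0$ and $|L|\le1$, with arbitrary longitudinal modes and spin structure. Rotations about the $z$ axis, reflections in the transverse plane, and time reversal leave six real functions of $\theta$:
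\begin{align}
P_{ij}&=(f_T-g)\,\delta_{ij}+2(g-v)\,u_iu_j+2v\,\tilde u_i\tilde u_j,\nonumber\\
P_{zz}&=f_L+d\,(u^2-1),\qquad P_{zi}=P_{iz}^*=-i\sqrt2\,h\,u_i .\label{P}
\end{align}
Here $i,j=x,y$ and $\tilde{\mathbf u}=\hat z\times\mathbf u$.

The functions $f_T$ and $f_L$ are the momentum distributions in the transverse and longitudinal meson, with $\int d\theta\,f_T=\int d\theta\,f_L=1$. The functions $g$ and $d$ are the weights of the excited profile $u^2e^{-u^2}$ in these two states. We assume that all six functions are continuous and integrable, and that $g'$ is too. For equal masses, charge conjugation makes $h$ odd in $\theta$ and the others even.

The matrix $P$ must be positive semidefinite. In the basis $(\hat{\tilde u},\hat u,\hat z)$, it splits into the entry $f_T-g+2vu^2$ and a $2\times2$ block. The block has diagonal entries $f_T-g+2(g-v)u^2$ and $f_L-d+du^2$, and off-diagonal entries of modulus $\sqrt2|h|u$. For nonnegative coefficients, the infimum of $(A+Bu^2)(C+Du^2)/u^2$ is $(\sqrt{AD}+\sqrt{BC})^2$. Hence $P\ge0$ for all $\mathbf u$ if and only if
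\begin{equation}\label{pos}
f_T\ge g\ge v\ge0,\qquad f_L\ge d\ge0,\qquad
\sqrt2\,|h|\le\sqrt{d\,(f_T-g)}+\sqrt{2(g-v)(f_L-d)} .
\end{equation}

Every such $P$ comes from a quark--antiquark wave function. Let $|0\rangle$ be the spin singlet and $|a\rangle=\sigma_1^a|0\rangle$ the triplet. Then
\begin{equation}\label{sqrtP}
\Phi^b=\sum_a|a\rangle\,(\sqrt P)_{ab}
\end{equation}
satisfies $\Phi^{a\dagger}\Phi^b=P_{ab}$. Since $\sqrt P$ has the same symmetries as $P$, these three states have the $J_z$, reflection, and charge conjugation properties of a vector meson. Other choices of $\Phi$ with the same $P$ differ by a local unitary transformation of the quark spins and give the same elastic form factors. Uniqueness below always refers to $P$.

\section{Solution of the angular condition}\label{sec_solution}

The Gaussian integrals in Eq.~\eqref{overlap} replace $1$, $u_x$, $u_x^2$, and $u_y^2$ by $e^{-t}$ times $1$, $i\sqrt t$, $\frac12-t$, and $\frac12$, respectively. We get
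\begin{align}
I_{xx}&=\int d\theta\,e^{-t}\,[f_T-2(g-v)t], & I_{zz}&=\int d\theta\,e^{-t}\,[f_L-d\,t],\nonumber\\
I_{yy}&=\int d\theta\,e^{-t}\,[f_T-2vt], & I_{zx}&=\int d\theta\,e^{-t}\sqrt{2t}\;h .\label{Iint}
\end{align}
Substituting in Eq.~\eqref{angular},
\begin{equation}
\Delta=\int d\theta\,e^{-t}\left[f_T-f_L+\lambda s\,(f_T-gt)-(2v-d)\,t-2\sqrt\lambda\,s\,e^{\theta/2}h\right].
\end{equation}

Define the integrated tensor polarization
\begin{equation}
D(\theta)=\int_{-\infty}^{\theta}d\theta_1\,(f_L-f_T).
\end{equation}
Both $D$ and $g$ vanish at $\theta=\pm\infty$. Since $(e^{-t})'=-te^{-t}$, integration by parts gives
\begin{equation}\label{parts}
\int d\theta\,g\,t\,e^{-t}=\int d\theta\,g'e^{-t},\qquad
\int d\theta\,(f_L-f_T)\,e^{-t}=\int d\theta\,D\,t\,e^{-t}.
\end{equation}
Therefore
\begin{equation}
\frac{\Delta}{s}=\int_0^\infty d(e^\theta)\,e^{-se^\theta}
\left[\lambda e^{-\theta}(f_T-g')-2v+d-2\sqrt\lambda\,e^{-\theta/2}h-D\right].
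\end{equation}
The right side is a Laplace transform in the variable $e^\theta$, absolutely convergent for $s>0$. By the uniqueness theorem for Laplace transforms, it vanishes for all $s>0$ if and only if the continuous function in brackets vanishes. For the antiquark, the same argument applies to the functions reflected in $\theta$, with $h\to-h$. The reflection reverses the signs of $g'$ and $D$.

We have thus shown that \emph{the angular condition holds for both constituents at all $Q^2>0$ if and only if}
\begin{align}
D&=\lambda e^{-\theta}(f_T-g')-2v+d-2\sqrt\lambda\,e^{-\theta/2}h,\label{A}\\
-D&=\lambda e^{\theta}(f_T+g')-2v+d+2\sqrt\lambda\,e^{\theta/2}h.\label{B}
\end{align}
No expansion in $Q^2$, in the quark masses, or in the quark velocity has been made. The sum of the two equations is
\begin{equation}\label{C}
\lambda\,(f_T\cosh\theta+g'\sinh\theta)=2v-d-2\sqrt\lambda\,h\sinh\frac\theta2 .
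\end{equation}
This gives the general solution. One chooses $g$, $v$, $d$, and $h$, reads off $f_T$ from Eq.~\eqref{C} and $D$ from Eq.~\eqref{A}, and sets $f_L=f_T+D'$. The admissible choices are those that are regular and normalized as above, have $D(\pm\infty)=0$, and obey Eq.~\eqref{pos}.

\subsection{Failure of the ground-state profile}

Suppose that the transverse meson has the profile of Eq.~\eqref{ground}, so that $g=0$. Positivity gives $v=0$ and $2h^2\le d f_T$. Equation~\eqref{C} then implies
\begin{equation}
\lambda f_T\cosh\theta\le-d+\sqrt{2\lambda d f_T}\,\Big|\sinh\frac\theta2\Big|\le\frac\lambda2\,f_T\sinh^2\frac\theta2 .
\end{equation}
This forces $f_T=0$, contrary to its normalization. Hence no longitudinal potential can make the ground-state profile covariant, even if the longitudinal mode is allowed to depend on helicity. The transverse state must contain the excited profile.

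\subsection{Bound on the meson mass}

From now on we assume $f_T(0)>0$, as for any ground state without a node at $x=1/2$. At $\theta=0$, Eq.~\eqref{C} reads $\lambda f_T=2v-d$, and positivity gives $\lambda\le2$.

By Eq.~\eqref{Iint} and the same uniqueness theorem, $I_{xx}=I_{yy}$ for all $Q^2$ is equivalent to $g=2v$, and $I_{zx}=0$ is equivalent to $h=0$. If $g=2v$, then $\lambda f_T(0)\le g(0)\le f_T(0)$. Thus
\begin{equation}\label{bound}
M^2\ge\kappa^2\quad\text{in general},\qquad\quad M^2\ge2\kappa^2\quad\text{if }G_3\equiv0 .
\end{equation}
Both bounds are attained in Sec.~\ref{sec_wf}. The second shows that the $\rho$ mass of Eq.~\eqref{spec} is the smallest mass that a helicity-conserving current allows in this class. The constant term of the soft-wall potential was not used in obtaining it.

\section{Wave function and distribution amplitude}\label{sec_wf}

In the first three subsections we take $d=h=0$. The longitudinal meson is then exactly the holographic ground state \eqref{ground} with $X=\sqrt{f_L}$, and its distribution amplitude is $\phi(x)\propto\sqrt{f_L}$. Positivity reduces to $f_T\ge g\ge v\ge0$ and $f_L\ge0$.

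When the ratio $v/g$ is constant, we write
\begin{equation}\label{k}
\vartheta=\frac vg,\qquad k=\frac{2\vartheta}{\lambda}=\frac{\vartheta M^2}{\kappa^2}.
\end{equation}
Two values of $\vartheta$ have particularly simple wave functions. In both, $\Phi^z=\sqrt{f_L}\,|z\rangle$, while
\begin{align}
\vartheta=\tfrac12:&\qquad \Phi^i=\sqrt{f_T-g+g\,u^2}\;|i\rangle,\label{half}\\
\vartheta=1:&\qquad \Phi^i=\sqrt{f_T-g}\;|i\rangle+\sqrt{2g}\;\tilde u_i\,|0\rangle .\label{one}
\end{align}
The first has a constant spin structure and conserves helicity. The second is a superposition of the $L=0$ and $|L|=1$ soft-wall modes.

\subsection{Factorized wave function}\label{sec_fact}

Light-front holography assumes that the dependence on $x$ and $\zeta$ factorizes. For the transverse meson, this means that $v/g$ and $f_T/g$ are constants. Equation~\eqref{C} at $\theta=0$ gives $f_T=kg$, with $k$ as in Eq.~\eqref{k}. At other $\theta$ it gives
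\begin{equation}
g'=-k\,\frac{\cosh\theta-1}{\sinh\theta}\,g=k\,(x-\xb)\,g .
\end{equation}
Hence $g\propto(x\xb)^k$. Equation~\eqref{A} now yields $D=2\vartheta(x-\xb)g$, which vanishes at both ends. The unique solution is
\begin{equation}\label{power}
f_T=kg=\frac{\Gamma(2k)}{\Gamma(k)^2}\,(x\xb)^k,\qquad
f_L=\left[k+2\vartheta k\,(x-\xb)^2-4\vartheta\,x\xb\right]g .
\end{equation}
The bracket is at least $k-\vartheta$, so the solution is admissible exactly when $k\ge1$ and $\vartheta\le1$. Thus \emph{factorization and covariance force the power law $X_T\equiv\sqrt{f_T}\propto(x\xb)^{k/2}$, with $k=\vartheta M^2/\kappa^2$.}

This is the form of the ground state in Refs.~\cite{LMZV,LV,dTB}, where it follows from a chosen potential. For $\vartheta=1$ and heavy quarks with $M\simeq2m\gg\kappa$, the exponent is $k/2\simeq2m^2/\kappa^2$. It agrees with the exponent that Ref.~\cite{LMZV} obtains by requiring rotational symmetry in the nonrelativistic limit.

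A second special case is $P_{ij}\propto u^2\delta_{ij}$. The transverse and longitudinal profiles are then $u^2e^{-u^2}$ and $e^{-u^2}$, as for the soft-wall vector field and its derivative in AdS \cite{GR}. This case has $k=1$ and $\vartheta=\frac12$, so covariance requires
\begin{equation}\label{massless}
M^2=2\kappa^2,\qquad X_T=\sqrt{x\xb},\qquad f_L=2x\xb\,(x^3+\xb^3).
\end{equation}
The holographic $\rho$ mass and the massless longitudinal mode both follow here from the angular condition.

\subsection{Helicity-independent momentum distribution}\label{sec_ima}

Instead of factorization, let us require $f_T=f_L=f$. This holds for the wave function of Ref.~\cite{SC} and for any Melosh-rotated $S$ wave. Then $D=0$, and Eqs.~\eqref{A} and \eqref{B} are equivalent to
\begin{equation}\label{vg}
v=\frac{\lambda f}{2\cosh\theta},\qquad g'=-f\tanh\theta .
\end{equation}
If $v=\vartheta g$, these give $f=kg\cosh\theta$ and $g'=-kg\sinh\theta$. The unique normalized solution is
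\begin{equation}\label{bessel}
f=\frac{\cosh\theta\;e^{-k\cosh\theta}}{2K_1(k)},\qquad g=\frac{e^{-k\cosh\theta}}{2kK_1(k)} ,
\end{equation}
where $K_\nu$ is the modified Bessel function. It is again admissible exactly when $k\ge1$ and $\vartheta\le1$.

Using $2\cosh\theta=1/(x\xb)-2$, the longitudinal mode and the distribution amplitude are
\begin{equation}\label{derived}
\phi(x)\propto X(x)\propto\sqrt{\frac{x^2+\xb^2}{x\xb}}\;\exp\left(-\frac{m^2}{2\kappa^2x\xb}\right),\qquad m^2=\frac{\vartheta M^2}{2}.
\end{equation}
The exponential is the mass factor of Eq.~\eqref{ima}, which here is a consequence of covariance. The prefactor differs from that of the ansatz. In particular, \emph{if $d=0$ and the current conserves helicity, the only covariant solution with $f_T=f_L$ is Eq.~\eqref{derived} with $m=M/2$.}

The quark mass is then no longer a parameter. The physical $\rho$ and $J/\psi$ masses give $m=388$ and $1548$ MeV, compared with the inputs $330$ and $1500$ MeV of Ref.~\cite{SC}.

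\subsection{Completion of a given longitudinal mode}\label{sec_complete}

Equation~\eqref{vg} can also be used when $X$ is prescribed, for example by a longitudinal Schr\"odinger equation. For any symmetric $f=X^2$, it determines the transverse state uniquely, and this state exists if and only if $v\le g\le f$. With $w=x\xb$ and $X^2=w\chi^2(w)$, the solution is
\begin{equation}\label{completion}
g=\int_0^w\frac{\chi^2(w_1)\,dw_1}{1-2w_1},\qquad v=\frac{\lambda w^2\chi^2}{1-2w},\qquad 0<w\le\frac14 .
\end{equation}

For the mode \eqref{ima}, we have $\chi^2\propto e^{-a/w}$ with $a=m^2/\kappa^2$, and
\begin{equation}
\frac{d(g-v)}{dw}=\frac{\chi^2}{1-2w}\left[1-\lambda\Big(a+2w+\frac{2w^2}{1-2w}\Big)\right],\qquad
\frac{d(f-g)}{dw}=\chi^2\left[1+\frac aw-\frac1{1-2w}\right].
\end{equation}
Both square brackets decrease with $w$, and both $g-v$ and $f-g$ vanish at $w=0$. Each difference is therefore nonnegative everywhere if and only if it is nonnegative at $w=1/4$. Putting $1/w_1=4+\xi$, the condition becomes
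\begin{equation}\label{crit}
\frac\lambda8\le\mathcal E(a)\le\frac14,\qquad
\mathcal E(a)=\int_0^\infty\frac{e^{-a\xi}\,d\xi}{(\xi+2)(\xi+4)}=\frac12\left[e^{2a}E_1(2a)-e^{4a}E_1(4a)\right],
\end{equation}
where $E_1$ is the exponential integral.

For the $\rho$ of Ref.~\cite{SC}, $m=330$ MeV and $\kappa=540$ MeV, so that $\frac14<a<\frac38$ and $\lambda\le1$. The function $\mathcal E$ is decreasing, and the tables \cite{AS} give $\mathcal E(\frac38)=0.136$ and $\mathcal E(\frac14)=0.163$. Hence Eq.~\eqref{crit} holds.

For the $J/\psi$, $m=1500$ MeV and $\kappa=894$ MeV, so that $a=2.8$ and $\lambda/8=0.021$. The inequality $8\le(\xi+2)(\xi+4)\le8e^{3\xi/4}$ gives $1/(8a+6)\le\mathcal E\le1/(8a)$, or $0.035<\mathcal E<0.045$. Equation~\eqref{crit} holds again.

Both wave functions of Ref.~\cite{SC} can therefore be kept unchanged as the helicity-zero states of covariant multiplets.

\subsection{Unequal quark masses}\label{sec_unequal}

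For unequal masses we allow $h\ne0$ and keep $d=0$ and $f_T=f_L=f$. Let
\begin{equation}
\alpha=\frac{m_1^2}{\kappa^2},\qquad \beta=\frac{m_2^2}{\kappa^2},\qquad z_0=\frac{2m_1m_2}{\kappa^2}.
\end{equation}
We take
\begin{align}
g&=\frac{\exp(-\alpha e^\theta-\beta e^{-\theta})}{2z_0K_1(z_0)}\propto e^{-\mu_{12}^2/\kappa^2}, &
f&=(\alpha e^\theta+\beta e^{-\theta})\,g,\nonumber\\
v&=\lambda(\alpha\xb+\beta x)\,g, & h&=\sqrt{\lambda x\xb}\,(\alpha-\beta)\,g .\label{unequal}
\end{align}
Here $f-g'=2\alpha e^\theta g$ and $f+g'=2\beta e^{-\theta}g$. The right side of Eq.~\eqref{A} is then $2\lambda g\,[\alpha-\alpha\xb-\beta x-(\alpha-\beta)x]=0$. Equation~\eqref{B} holds in the same way.

The conditions $f\ge g$ and $g\ge v$ for all $x$ are equivalent to
\begin{equation}\label{range}
2m_1m_2\ge\kappa^2,\qquad \sqrt2\,\max(m_1,m_2)\le M .
\end{equation}
They imply the remaining condition $h^2\le(g-v)f$. To see this, take $\alpha\ge\beta$, the other case being symmetric. Since $\lambda\alpha\le1$, we have $g-v\ge\lambda(\alpha-\beta)xg$. Also $f\ge\alpha\xb g/x\ge(\alpha-\beta)\xb g$. The product of these two bounds is $h^2$.

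The constituent masses $330$ and $500$ MeV of Ref.~\cite{SC}, with $\kappa=540$ MeV, satisfy Eq.~\eqref{range} for the $K^*(892)$. For equal masses, Eq.~\eqref{unequal} reduces to Eq.~\eqref{bessel} with $k=z_0$. The second inequality excludes heavy-light mesons from this family.

\section{Form factor and charge radius}\label{sec_ff}

We give the form factors of the quark with unit charge. Those of the meson are the charge-weighted sum of the quark and antiquark terms. For the $\rho^+$ this sum equals the quark term, and for the $J/\psi$ the quark term is the quantity computed on the lattice. Equations~\eqref{invert}, \eqref{Iint}, and \eqref{parts} give
\begin{equation}\label{Ggen}
G_1=H-\eta G_3,\qquad G_2=2H-\frac{I_{zx}}{\sqrt\eta},\qquad
G_3=\frac2\lambda\int d\theta\,e^{\theta}(2v-g)\,e^{-t},
\end{equation}
where
\begin{equation}
H=\frac{I_{xx}+I_{yy}}{2}=\int d\theta\,(f_T-g')\,e^{-t}.
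\end{equation}
Since $\Delta=0$, every extraction prescription gives these same results.

\subsection{$\rho$ and $J/\psi$ form factors}

For the solution \eqref{bessel}, $f-g'=ke^\theta g$. We use
\begin{equation}\label{Kint}
\int d\theta\,e^{\theta}\exp(-Ae^\theta-Be^{-\theta})=2\sqrt{B/A}\;K_1(2\sqrt{AB}),
\end{equation}
and obtain
\begin{equation}\label{H}
H=\frac{k\,K_1(z)}{z\,K_1(k)},\qquad z=k\sqrt{1+\frac{Q^2}{4m^2}},\qquad G_3=\Big(2-\frac1\vartheta\Big)H .
\end{equation}
The three form factors are
\begin{equation}\label{GCMQ}
G_C=\left[1-\frac\eta3\Big(4-\frac1\vartheta\Big)\right]H,\qquad G_M=2H,\qquad G_Q=\Big(1-\frac1\vartheta\Big)H .
\end{equation}
For $\vartheta=1$ the quadrupole form factor vanishes identically. For $\vartheta=\frac12$, the ratios $G_C:G_M:G_Q=(1-\frac23\eta):2:-1$ of Brodsky and Hiller \cite{BH} hold at every $Q^2$.

For the factorized solution \eqref{power}, $f_T-g'=2\xb f_T$. The integrals are Tricomi functions,
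\begin{equation}\label{tricomi}
H=\frac{\Gamma(2k+1)}{\Gamma(k)}\,U(k+1,1-k,s),\qquad
G_3=\Big(1-\frac1{2\vartheta}\Big)\frac{\Gamma(2k+1)}{\Gamma(k)}\,U(k+1,2-k,s),
\end{equation}
and $G_M=2H$. In the case \eqref{massless}, $I_{zz}=(1+2\eta)H$, and at large $Q^2$
\begin{equation}
I_{zz}\simeq\frac{8\kappa^2}{Q^2},\qquad I_{xx}=I_{yy}\simeq\frac{32\kappa^4}{Q^4}.
\end{equation}
These are the powers expected in perturbative QCD \cite{BH}. The radius diverges in this case, as it does in the massless model \eqref{ground} with a pointlike current.

For the completion \eqref{completion} of a given mode, define
\begin{equation}
F=\int d\theta\,f\,e^{-t},\qquad \widetilde F=\int d\theta\,f\tanh\theta\;e^{-t}.
\end{equation}
Equation~\eqref{vg} gives $H=F+\widetilde F$ and $G_1=F-2\eta H$, so that
\begin{equation}\label{Gcomp}
G_C=\Big(1-\frac{4\eta}3\Big)F+\frac23(1-2\eta)\widetilde F,\qquad
G_M=2(F+\widetilde F),\qquad G_Q=F+\frac{1+\eta}{\eta}\,\widetilde F .
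\end{equation}
For the mode \eqref{ima}, $F$ is the single form factor computed in Ref.~\cite{SC}. In the covariant multiplet it is the amplitude $I_{zz}$, which differs from $G_C$ already in its slope.

\subsection{$K^*$ form factor}

For the solution \eqref{unequal}, Eq.~\eqref{Kint} gives
\begin{equation}
H=\frac{z_0K_1(z)}{zK_1(z_0)},\qquad z=\frac{m_2}{\kappa^2}\sqrt{4m_1^2+Q^2},\qquad
I_{zz}=\Big(1+\frac{Q^2}{8m_1^2}\Big)H .
\end{equation}
Define $R=(\alpha-\beta)\int d\theta\,\xb\,g\,e^{-t}$. Then $I_{zx}=2\sqrt\eta\,R$, and
\begin{equation}
G_2=2(H-R),\qquad G_3=\Big(2-\frac{M^2}{2m_1^2}\Big)H-4R,\qquad G_1=H-\eta G_3 .
\end{equation}
The antiquark terms follow from $m_1\leftrightarrow m_2$.

As a check, let $z_0\to\infty$ at fixed $m_1/m_2$. Then $g$ concentrates at $x=m_1/(m_1+m_2)$ with total weight $1/z_0$, and $R(0)\to(m_1-m_2)/2m_1$. Hence $G_M(0)\to(m_1+m_2)/m_1$. With $M\to m_1+m_2$, this is the Dirac moment $1/2m_1$ of the nonrelativistic quark model.

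\subsection{Charge radius}

The mean square radius is $\langle r^2\rangle=-6\,dG_C/dQ^2$ at $Q^2=0$. In Eq.~\eqref{H}, $dz/dQ^2=1/4\kappa^2$ at $Q^2=0$, and the derivative of $K_1(z)/z$ is $-K_2(z)/z$. Equation~\eqref{GCMQ} then gives
\begin{equation}\label{radius}
\langle r^2\rangle=\frac{3}{2\kappa^2}\,\frac{K_2(k)}{K_1(k)}+\frac{1}{2M^2}\Big(4-\frac1\vartheta\Big).
\end{equation}
For the completion of a given mode, Eq.~\eqref{Gcomp} gives
\begin{equation}
\langle r^2\rangle=-6\,\frac{dF}{dQ^2}\Big|_{Q^2=0}+\frac{2}{M^2}+\frac1{\kappa^2}\int d\theta\,f\,\frac{\sinh^2\theta}{\cosh\theta}.
\end{equation}
The first term is the radius of the scalar treatment. The covariant radius always exceeds it by more than $2/M^2$.

\section{Comparison with lattice QCD}\label{sec_lattice}

We evaluate the helicity-conserving solution of Sec.~\ref{sec_ima}, which depends only on $\kappa$ and $M$. We use the values of $\kappa$ in Ref.~\cite{SC} and fit nothing. For the $\rho$, we take $\kappa=540$ MeV and the holographic mass $M=\sqrt2\kappa=764$ MeV, so that $k=1$. For the $J/\psi$, $\kappa=894$ MeV and $M=3097$ MeV give $k=6.00$. Equation~\eqref{radius} then needs only the tabulated ratios $K_2(1)/K_1(1)=2.699$ and $K_2(6)/K_1(6)=1.259$ \cite{AS}. The results are in Table~\ref{tab}.

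\begin{table}[ht]
\begin{tabular}{|c|l|c|c|}
\hline
Meson & Property & This work & Lattice QCD\\
\hline
$\rho$ & $\langle r^2\rangle$ (fm$^2$) & $0.61$ & $0.670(68)$ \cite{Owen}\\
 & $G_M(0)$ & $2$ & $2.21(8)$ \cite{Owen}\\
 & $G_Q(0)/M^2$ (fm$^2$) & $-0.067$ & $-0.045(6)$ \cite{Owen}\\
\hline
$J/\psi$ & $\langle r^2\rangle^{1/2}$ (fm) & $0.31$ & $0.249(4)$ \cite{Delaney}\\
 & $G_M(0)$ & $2$ & $2.10(3)$ \cite{Dudek}\\
 & $G_Q(0)$ & $-1$ & $-0.23(2)$ \cite{Dudek}\\
\hline
\end{tabular}
\caption{Static properties from Eqs.~\eqref{GCMQ} and \eqref{radius} with $\vartheta=\frac12$. The values $G_M(0)=2$ and $G_Q(0)=-1$ follow directly from the assumed helicity conservation. The radii test the derived longitudinal mode.}\label{tab}
\end{table}

In Ref.~\cite{SC}, the $\rho$ has the same normalized wave function as the pion with constituent quarks, and hence $\langle r^2\rangle=(0.529\text{ fm})^2=0.28$ fm$^2$. The covariant value $0.61$ fm$^2$ agrees with the lattice result within its error.

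The $J/\psi$ is described less well. Its radius is about $25\%$ too large, and its lattice quadrupole moment lies much closer to the value $0$ of the $\vartheta=1$ solution than to $-1$.

The pion has no angular condition. If it shares the longitudinal mode of the $\rho$, as in Ref.~\cite{SC}, then $F_\pi=I_{zz}=(1+Q^2/2M^2)H$. Its radius is then $0.58$ fm, compared with $0.529$ fm in Ref.~\cite{SC} and the measured $0.659(4)$ fm \cite{PDG}. A fit to pion data reproduces the measured value, but with a smaller $\kappa$ \cite{FS25}.

\section{Conclusions}\label{sec_conclusions}

We have solved the angular condition for all soft-wall vector meson wave functions whose density is a Gaussian times a quadratic polynomial. The solution is given by Eqs.~\eqref{A} and \eqref{B} together with the positivity conditions \eqref{pos}. It shows that the ground-state Gaussian cannot describe a transverse meson covariantly, and it specifies what must be added. The resulting charge, magnetic, and quadrupole form factors need neither a prescription nor a zero mode.

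Covariance also constrains the longitudinal mode, which the holographic mapping leaves open for massive quarks. Under the conditions of Sec.~\ref{sec_wf}, a factorized transverse state must have a power-law mode, while a helicity-independent momentum distribution must contain the invariant mass factor. A helicity-conserving current requires $M^2\ge2\kappa^2$, and the holographic $\rho$ lies on this boundary.

These results assume that the valence overlap is the whole plus current. In QCD, higher Fock states and zero modes also contribute. We have treated only elastic matrix elements at $q^+=0$, and we have not derived the wave functions from a Hamiltonian. Equations~\eqref{A} and \eqref{B} provide an exact test for such a Hamiltonian when its eigenstates lie in the class considered here.

\end{document}
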